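\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\conv}{^{\smile}}
\newcommand{\GL}{\mathcal{G}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\win}{\mathsf{in}}
\newcommand{\wout}{\mathsf{out}}
\newcommand{\lx}{\mathtt{x}}
\newcommand{\ly}{\mathtt{y}}
\newcommand{\lo}{{\triangleleft}}
\newcommand{\lc}{{\triangleright}}
\DeclareMathOperator{\bond}{bond}
\DeclareMathOperator{\iw}{iw}

\title[Bonds and optimal space bounds for PCoR*]{Bonds of Graphs and Optimal Space Bounds for the Positive Calculus of Relations with Transitive Closure}
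\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the space complexity of the positive calculus of relations with transitive closure (PCoR*), whose equational theory Nakamura proved EXPSPACE-complete.
The cost of deciding $t\le s$ is governed by the \emph{bond number} of $s$, the largest size of a minimal edge cut in a graph of $s$.
For a fixed left-hand side and bond number at most $b\ge2$, nondeterministic space $2^{O(b)}(1+n/b)^b$ suffices.
This is optimal up to the factor $2^{O(b)}$ over the whole range of $b$.
Hence PCoR* needs space $2^{\Theta(n)}$, PCoR* with nominals needs $2^{\Theta(n\log n)}$, and intersection width $w\ge 2$ needs nondeterministic space $\Theta(n^{2w-2})$.
Bounded bond number gives PSPACE with no restriction on the left-hand side.

The algorithm allows arbitrary conjunctive operations, and it yields a PSPACE/EXPSPACE dichotomy for finite sets of them.
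It rests on a theorem that decomposes runs along their bonds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{positive calculus of relations with transitive closure} (PCoR*) is the algebra of binary relations under the operators $1,0,\top,{;},+,\cap,{}\conv,{}^*$ \cite{Pou18}.
The equational theory of its Kleene algebra fragment is PSPACE-complete \cite{MS72}.
Brunet and Pous \cite{BP17} described the full theory by graph languages, and proved EXPSPACE-completeness for identity-free Kleene lattices.
Nakamura \cite{Nak25} proved that the full theory is EXPSPACE-complete, also with tests and nominals, by an algorithm using space $2^{\mathrm{poly}(n)}$.

Two restrictions on intersection are known to bring the complexity down to PSPACE.
One bounds the intersection width of both terms \cite{Nak25}.
The other allows only intersections of the form $u\cap1$, called graph loops \cite{Nak26}.
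There are parallel results for graph databases.
Containment of unions of conjunctive two-way regular path queries (UC2RPQs) is EXPSPACE-complete \cite{CDLV00}, and it remains so when queries are nested \cite{RRV17}.
For queries without nesting, Figueira \cite{Fig20} showed that PSPACE is separated from EXPSPACE by the \emph{bridgewidth} of the query graphs.
This is the largest size of a minimal edge cut, or \emph{bond}.

Our main contribution is a single space bound that contains these upper bounds and has the optimal exponent.
The \emph{bond number} $\bond(s)$ of a term $s$ is the largest size of a bond in a graph of its graph language.
Let $b\ge\max(2,\bond(s))$.
For PCoR* terms with tests, we decide $t\le s$ in nondeterministic space
\[
 O\Bigl(d\cdot\bigl(2^{O(b)}(1+\|s\|/b)^b+n\log n\bigr)\Bigr),
\]
where $n=\|t\|+\|s\|$ and $d-1$ is the nesting depth of $\cap$ in $t$.
Theorem~\ref{thm:upper} gives the general bound, which also allows nominals and operations defined by arbitrary connected graphs, called \emph{patterns}.
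The dependence on $s$ is optimal up to the factor $2^{O(b)}$, for every $b$ from $2$ to linear in $\|s\|$, even when $t$ is a fixed Kleene algebra term (Theorem~\ref{thm:lower}).
We obtain the following consequences.
\begin{itemize}
\item The equational theory of PCoR* has space complexity $2^{\Theta(n)}$. With nominals, it has space complexity $2^{\Theta(n\log n)}$ (Corollary~\ref{cor:all}).
\item If $\bond(s)$ is bounded, then $t\le s$ is decidable in PSPACE, whatever $t$ is (Corollary~\ref{cor:pspace}). This contains the PSPACE bounds of \cite{Nak25} and \cite{Nak26}.
\item PCoR* of intersection width at most $w\ge2$ has nondeterministic space complexity $\Theta(n^{2w-2})$. For each single pattern that is not a tree with loops, the exponent is the size of its largest bond (Corollary~\ref{cor:exact}).
\item A finite set of patterns, added to Kleene algebra with top and converse, either defines intersection or has a PSPACE-complete theory (Corollary~\ref{cor:dich}).
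\end{itemize}

To certify that $s$ fails in a tree-like structure, we guess for each bag a locally closed set of facts, as in Vardi's complementation of two-way automata \cite{Var89}.
A fact says that a piece of a run of $s$ can be mapped into the structure with a given boundary.
We use only pieces that are connected and have a connected complement.
Their boundaries are bonds, so there are few facts.
The decomposition theorem (Theorem~\ref{thm:decomp}) shows that these pieces suffice.

\subsection*{Differences with earlier work}
\begin{itemize}
\item Runs, and the plan of evaluating them bag by bag, come from \cite{Nak25}. There the states are pairs of derivatives, and the problem is reduced to inclusion of two-way alternating automata. We cut runs along bonds and use no such reduction.
\item The graph parameter is Figueira's \cite{Fig20}. We apply it to the infinite graph language of a nested term, and we identify it as the exact exponent.
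\item Our lower bound compares addresses by intersections, as in \cite{Fur80,CDLV00}. The additional point is that $b-1$ intersections, in a term of size $O(bm)$, can handle $m^b$ addresses. We then apply the space hierarchy theorem, as is done for intersections of automata (see \cite{Weh25}).
\end{itemize}

\subsection*{Outline}
Section~\ref{sec:prelim} defines terms and bond numbers.
Section~\ref{sec:net} turns terms into networks of automata and patterns.
Section~\ref{sec:sides} studies the pieces of their runs.
Section~\ref{sec:decomp} proves the decomposition theorem and the upper bound.
Section~\ref{sec:lower} proves the lower bounds and the consequences above.
Section~\ref{sec:bond} supplies one deferred proof, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Graphs and bonds}
Graphs are finite and may have loops and parallel edges.
Connectivity ignores directions.
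A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.
A \emph{bond} of a connected graph is the set of edges between the parts of a partition of the vertices into two connected sets.
We use two elementary facts.
\begin{itemize}
\item[(B1)] A minimal set of edges separating two given vertices is a bond.
\item[(B2)] A bound $b\ge2$ on the sizes of bonds is preserved by contracting edges, subdividing edges, and adding pendant edges.
\end{itemize}

\subsection{Terms}
A \emph{pattern} $P$ is a connected directed graph with edges $1,\dots,k$, where $k\ge0$, and with two \emph{terminals}.
These are called the source and the target, and they may coincide.
\emph{Terms} are given by
\[
 t::= a\mid p\mid p^-\mid\nu\mid 0\mid\top\mid t+t\mid t^*\mid P(t_1,\dots,t_k),
\]
where $a$ is a variable, $p$ an atomic test, and $\nu$ a nominal.
A \emph{structure} $\fA$ interprets variables as binary relations, atomic tests as subsets of the identity, and nominals as singletons $\{(x,x)\}$. We call $x$ the value of the nominal.
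The term $p^-$ denotes the complement of $p$ in the identity, and $0,\top,+,{}^*$ have their usual meanings.
We have $(x,y)\in\sem{P(t_1,\dots,t_k)}_\fA$ if some map from the vertices of $P$ to $\fA$ sends the terminals to $x,y$ and each edge $i$ into $\sem{t_i}_\fA$.
Thus patterns are the conjunctive programs of \cite{FF26}.
We write $t\le s$ if $\sem t_\fA\subseteq\sem s_\fA$ for all $\fA$.

The operators $1,{}\conv,{;},\cap$ are patterns, and we often omit ``$;$''.
Terms using only these four patterns are the \emph{PCoR* terms with tests and nominals}; compound tests are expressed by De Morgan's laws.
The \emph{size} $\|t\|$ is the number of nodes in the syntax tree.
The \emph{intersection width} $\iw$ \cite{GLL09} is $1$ at leaves, is added at $\cap$, and is the maximum over the arguments at the other operators.

A problem has \emph{nondeterministic space complexity $\Theta(f)$} if it can be decided in nondeterministic space $O(f)$ but not $o(f)$, as a function of the total size $n$ of the terms.
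Nondeterministic space is closed under complement \cite{Imm88,Sze88}.

\subsection{Graph languages and bond numbers}
The \emph{graph language} $\GL(t)$ is a set of connected graphs with two terminals.
A variable or $\top$ gives one labeled edge, a test or nominal gives one labeled vertex, and $\GL(0)=\emptyset$.
We put $\GL(t+s)=\GL(t)\cup\GL(s)$ and $\GL(t^*)=\bigcup_i\GL(t^i)$.
The graphs of $P(t_1,\dots,t_k)$ arise by replacing each edge $i$ with a graph of $t_i$.
This identifies the ends of the edge if the terminals of that graph coincide.

Unlike \cite{BP17,Nak25}, we draw $\top$ as an edge. Such an edge puts no condition on homomorphisms.
By induction on $t$, we have $(x,y)\in\sem t_\fA$ iff some graph of $t$ has a homomorphism to $\fA$ that respects vertex labels and sends the terminals to $x,y$.

\begin{defi}
The \emph{bond number} $\bond(s)$ is the largest size of a bond in a graph of $\GL(s)$, or $0$ if there is none.
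\end{defi}

We will see that $\bond(s)=O(\|s\|)$.
The two known PSPACE fragments have bounded bond number.

\begin{prop}\label{prop:iw}
Let $s$ be a PCoR* term with tests and nominals.
\begin{enumerate}
\item If $\iw(s)\le w$ and $w\ge2$, then $\bond(s)\le2w-2$.
\item If every intersection in $s$ has the form $u\cap1$, then $\bond(s)\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Draw $1$, tests, nominals, and empty iterations as edges.
By (B2), it suffices to treat the resulting series-parallel graphs $G$.
They have width at most $w$, where an edge has width $1$, series composition takes the maximum, and parallel composition takes the sum.
We use three inductions on $G$.

First, a bond separating the terminals has at most $w$ edges.
Indeed, it is such a bond of one series factor, or a union of such bonds of both parallel factors.

Second, let $A$ be a connected set of non-terminals such that every component of $G-A$ contains a terminal.
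Then at most $2w$ edges leave $A$.
Indeed, either $A$ lies in the interior of one factor and has the same property there, or $A$ contains the middle vertex of a series composition.
In the latter case the first claim applies to both factors.

Third, every bond has at most $2w-2$ edges.
In a series composition, it is a bond of one factor.
In a parallel composition, either it separates the terminals, or the second claim applies to one factor, whose width is at most $w-1$.

(2) By induction, every block of a graph of $s$ is an edge or a cycle, and the terminals are joined by a possibly empty path of bridges.
Every bond lies in one block.
\end{proof}

\begin{exa}
Let $u_0=1$ and $u_{i+1}=((a\,u_i)\cap1)(a'\cap a'')^*$.
These terms have unbounded intersection width, and they use intersections other than graph loops.
Every block of their graphs is a doubled edge or a cycle with some edges doubled. Hence $\bond(u_i)\le4$.
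\end{exa}

\section{Networks and Their Runs}\label{sec:net}

We merge each connected group of regular operators in a term into one automaton.

\begin{defi}
A \emph{network} is a finite rooted tree with three kinds of nodes.
\begin{itemize}
\item An \emph{atom} is a leaf labeled by $a$, $a\conv$, $p$, $p^-$, $\nu$, $0$, or $\top$.
\item A \emph{pattern node} carries a pattern and has one child for each edge. Its children are automaton nodes.
\item An \emph{automaton node} carries a finite automaton with one initial and one final state, and has one child for each transition. Its children are atoms or pattern nodes.
\end{itemize}
The \emph{local graph} of a pattern node is its pattern.
The local graphs of an automaton node are its accepting paths, unrolled into directed paths whose vertices are labeled by states.
\end{defi}

A node denotes the union, over its local graphs, of that graph applied as a pattern to the children.
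This also defines its graph language.
The size of a network counts nodes, states, and pattern vertices.

Every term $t$ becomes a network of size $O(\|t\|)$ as follows.
Push converse down to the atoms and to the patterns other than composition, where it swaps the terminals.
Then apply Thompson's construction to ${;},+,{}^*$, with the pattern $1$ on the empty transitions.

\subsection{Runs}
We call the vertices of a run \emph{gates} and its edges \emph{wires}.

\begin{defi}
A \emph{run} of an atom is a single gate, which is both its source and its target.
A run of another node $u$ is obtained from a local graph of $u$.
Each edge $(g,g')$, belonging to a child $v$, is replaced by a fresh run of $v$ and two wires.
One wire is labeled $\win(v)$ and joins $g$ to the source of that run.
The other is labeled $\wout(v)$ and joins its target to $g'$.
\end{defi}

The runs used in building a run, including that run itself, are its \emph{instances}. We regard them as sets of gates.
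The \emph{own gates} of an instance of $u$ are the vertices of its local graph, or its single gate if $u$ is an atom. They are labeled by $u$.
Each instance is connected.
A proper instance is attached to the rest of the run by exactly two wires, whose outer ends we call its \emph{neighbors}.

The \emph{graph of a run} is obtained by turning gates labeled $a$, $a\conv$, or $\top$ into edges, and contracting all wires.
For networks without $0$, these graphs form the graph language.

Let $h$ map wires to elements of a structure.
It \emph{realizes} an atomic gate if the values of its two wires, in the order $\win,\wout$, are related by the atom.
It realizes any other gate if it is constant on the wires at that gate.
It realizes a set of gates if it realizes each of them.

\subsection{Normal form}
Let $s$ be a term without $0$ and $\top$.
Let $c_\top$ be a variable, and let $\nu,\nu'$ be fresh nominals.
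Let $P_0$ be the pattern with one edge $(r,r')$, where $r\ne r'$ and both terminals are $r$.
Put
\[
 s^\circ=P_0(c_\top\,\nu\,s\,\nu').
\]

\begin{lem}\label{lem:nf}
In space $O(\|s\|\log\|s\|)$, one can compute a network of size $O(\|s\|)$ with root $P_0$ and graph language $\GL(s^\circ)$, such that every node has a run and the following hold.
\begin{itemize}
\item[(N1)] In no pattern are the terminals separated by a single edge.
\item[(N2)] Every pattern node has an instance, in some run of the root, whose own gates give pairwise distinct vertices in the graph of that run.
\end{itemize}
\end{lem}
\begin{proof}
For now we treat composition and converse as ordinary patterns.
Call a subterm \emph{open} if one of its graphs has distinct terminals.
This can be computed bottom-up: a pattern application is open iff its terminals are not joined by a path of edges with non-open arguments.
Call an occurrence of a subterm \emph{pinched} if it is the argument of a loop edge, or is reached from such an argument through unions only.
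Apply the following steps as long as they reduce the number of pattern vertices.
\begin{enumerate}
\item[(i)] Identify the ends of a pattern edge whose argument is not open.
\item[(ii)] Identify the terminals of a pinched pattern application.
\end{enumerate}
Both steps preserve $\GL(s^\circ)$. Neither changes $P_0$, whose argument is open because of $c_\top$.

A \emph{context} of an occurrence $u$ is a graph generated from $s^\circ$ with one use of $u$ replaced by a marked edge.
It is \emph{good} if this edge is not a loop.
We show, from the root down, that every open occurrence $u$ that is not pinched has a good context.
\begin{itemize}
\item Case $u$ is an argument of a union. The union is open and not pinched, and we take its good context.
\item Case $u$ is the argument of a star. We use two iterations: the marked edge, followed by a graph of $u$ with distinct terminals.
\item Case $u$ is an argument of a pattern $P$. By (i), we can put graphs with distinct terminals on all other non-loop edges. If the terminals of $P$ coincide, we take any context of this application of $P$. Otherwise the application is open by (i) and not pinched by (ii), and we take its good context. All vertices of $P$ then remain distinct.
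\end{itemize}
The choice in the last case also proves (N2) for every pattern application.

Next, suppose that an edge with argument $u$ separates the terminals of a pattern.
Rewrite the application as $P'(\dots);u;P''(\dots)$, with $u\conv$ in place of $u$ if the edge points backwards.
Here $P'$ and $P''$ are the two components.
Repeat this on $P'$ and $P''$ until they satisfy (N1). They inherit (N2).
Finally, convert the term to a network as above.
All steps are searches and updates in graphs of size $O(\|s\|)$.
\end{proof}

\section{Sides of Runs}\label{sec:sides}

Fix the network $\Net$ of Lemma~\ref{lem:nf}, and let $N$ be its size.
From now on, a run is a run of the root unless another node is named.
We have $\sem{s^\circ}_\fA\ne\emptyset$ iff some run can be realized in $\fA$.

\subsection{Splits}
Take a run of a non-root node $v$.
Attach two new gates $x$ and $y$ to its source and target, by wires $\win(v)$ and $\wout(v)$.
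A \emph{split} of $v$ is a partition of such a graph into connected sets $X\ni x$ and $Y\ni y$.
Its \emph{wires} are those between $X$ and $Y$, and its \emph{trace} is the set of their labels.

We repeatedly use the following observation, which holds because an instance can be entered only through its neighbors.
\begin{itemize}
\item[$(*)$] Let the gates be partitioned into two connected sets, each having a gate outside an instance $J$.
If both neighbors of $J$ lie in one part, then so does $J$.
Otherwise the partition induces a split on $J$ and its neighbors.
\end{itemize}
The \emph{meet} of a set of labels is the lowest common ancestor in $\Net$ of the nodes that they mention.

\begin{lem}\label{lem:split}
Let $(X,Y)$ be a split of $v$.
\begin{enumerate}
\item Its wires have distinct labels.
\item The meet of its trace is $v$ or, if $v$ is an automaton node, possibly a child of $v$.
\item Let $(X',Y')$ be a split of $v$ with the same trace. Joining $X$ to $Y'$ along equally labeled wires gives a run of $v$ with its two added gates.
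\end{enumerate}
\end{lem}
\begin{proof}
By induction on $v$.
If the trace contains $\win(v)$, then $X=\{x\}$ and all claims are clear. The case of $\wout(v)$ is symmetric.

Otherwise the source lies in $X$ and the target in $Y$, so $v$ is not an atom.
By $(*)$, the own gates are partitioned into two sets that are connected in the local graph.
The children on cut edges are split, and every other child lies in one part.

If $v$ is an automaton node, exactly one edge is cut, and the trace determines its transition.
The first path before this transition and the second path after it thus combine into an accepting path.
If $v$ is a pattern node, at least two edges are cut by (N1), so the meet is $v$.
The trace determines the cut edges. Since the pattern is connected, it also determines the partition of the own gates.
In both cases, we conclude by the induction hypothesis for the split children.
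\end{proof}

\subsection{Sides and their types}
\begin{defi}
A \emph{side} of a run is a connected set $A$ of gates whose complement is connected and contains $r$.
We write $\partial A$ for the set of wires leaving $A$.
\end{defi}

Let $I$ be the smallest instance containing $A$, and let $u$ be its node. We call $u$ the \emph{top} of $A$.
Since $A$ is connected, it contains an own gate of $I$. So $u$ is the highest node labeling a gate of $A$.
Applying $(*)$ to the children of $I$ gives the following description.
\begin{itemize}
\item If $u$ is an atom, then $\partial A$ consists of $\win(u)$ and $\wout(u)$.
\item If $u$ is a pattern node, then each child on an edge with exactly one end in $A$ is split.
The set $\partial A$ consists of the wires of these splits, together with $\win(u)$ if the source of $I$ is in $A$, and $\wout(u)$ if its target is in $A$.
\item If $u$ is an automaton node, then the own gates in $A$ form an interval of the path.
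The \emph{left} wires are those of the split of the child just before the interval, or the wire $\win(u)$ if there is no such child.
The \emph{right} wires are defined symmetrically. Together they form $\partial A$.
\end{itemize}

The \emph{port} of a wire in $\partial A$ is its label, with the mark ``left'' or ``right'' added in the last case.
By Lemma~\ref{lem:split}(1), distinct wires have distinct ports.
The \emph{type} of $A$ consists of its top and its set of ports.

The marks can be recovered from either side of the boundary.
\begin{itemize}
\item[(P1)] \emph{The ports depend only on $A$ and its incident wires.}
Walk from a boundary wire inside $A$, up to the first gate labeled $u$.
The boundary wire is left iff the last wire used is $\win(u)$, or is $\wout(v)$ for a child $v$ of $u$.
\item[(P2)] \emph{The ports depend only on $u$ and on the complement of $A$ with its incident wires.}
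Walk from a boundary wire to $r$ outside $A$.
The boundary wire is left iff the first label among $\win(u),\wout(u)$ on this walk is $\win(u)$.
\end{itemize}

\begin{lem}[Exchange lemma]\label{lem:exchange}
Let $A$ and $A'$ be sides of the same type in runs $R$ and $R'$.
Replacing $A$ by $A'$ in $R$, with equal ports matched, gives a run.
\end{lem}
\begin{proof}
This is clear if the top is an atom.
If the top is a pattern node, the ports determine the cut edges and whether the source is in the side.
So $A$ and $A'$ contain the same vertices of the pattern.
If the top is an automaton node, the left ports determine the transition just before the interval, or show that the interval starts the path.
The right ports do the same at the other end.
So exchanging the intervals gives an accepting path.
In both cases, Lemma~\ref{lem:split}(3) turns each split child into a run.
\end{proof}

Runs have wires where their graphs have identified vertices, so their bonds could a priori be larger.
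The normal form prevents this. The proof is in Section~\ref{sec:bond}.

\begin{thm}\label{thm:bond}
Let $b\ge2$. Then $\bond(s)\le b$ iff $|\partial A|\le b$ for every side $A$ of every run.
\end{thm}

There are at most $2N$ labels, so $|\partial A|\le4N$. In particular, $\bond(s)=O(\|s\|)$.
This extends to all terms, by removing $0$ and treating $\top$ as a variable.

\section{Decomposing Runs: A Decision Procedure}\label{sec:decomp}

Fix $b\ge\max(2,\bond(s))$.

\subsection{Closed sets of facts}
A \emph{fact} over a set $U$ is the type of a side together with a map from its ports to $U$.
For a side $A$ and a map $h$ defined on $\partial A$, we write $[A,h]$ for the resulting fact.
A fact is \emph{true} in $\fA$ if it equals $[A,h]$ for some side $A$ of some run and some $h$ realizing $A$ in $\fA$.

In every run $R$, the set $R\setminus\{r\}$ is a side with one boundary wire.
All these sides have the same type, and no other side has this type.
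Facts of this type are \emph{final}.
Thus some final fact is true in $\fA$ iff $\sem{s^\circ}_\fA\neq\emptyset$.

\begin{lem}\label{lem:count}
A set of facts over $\kappa$ elements can be stored in $3\bigl(e\kappa(1+4N/b)\bigr)^b$ bits.
\end{lem}
\begin{proof}
Let $A$ have top $u$.
Then $\partial A$ contains $\win(u)$, or $\wout(u)$, or the wires of a split of a child of $u$.
By Lemma~\ref{lem:split}(2), the node $u$ is $0$, $1$, or $2$ levels above the meet of the labels of $\partial A$.
So a fact is specified by this number, a set of at most $b$ pairs of a label and a mark, and their values.
We use one bit for each specification.
Their number is at most $3\kappa^b\sum_{j\le b}\binom{4N}{j}\le3\kappa^b\binom{4N+b}{b}$.
\end{proof}

The position of a given bit is found by enumerating the specifications.
Bits that specify no fact play no role.

\begin{defi}\label{def:closed}
A set $\Phi$ of facts over a structure $\fB$ is \emph{closed} if it satisfies the following rules for every side $A$ of every run.
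\begin{itemize}
\item[(G)] Let a gate $g\in A$ be incident with all wires of $\partial A$, and let $A_1,\dots,A_m$ be the components of $A\setminus\{g\}$, where $m\ge0$.
If $h$ realizes $g$ in $\fB$ and all $[A_i,h]$ are in $\Phi$, then $[A,h]\in\Phi$.
\item[(M)] Let $A$ be the disjoint union of sides $A_1$ and $A_2$, and let $h$ map $\partial A_1\cup\partial A_2$ to $\fB$.
If $[A_1,h]$ and $[A_2,h]$ are in $\Phi$, then $[A,h]\in\Phi$.
\end{itemize}
\end{defi}
In (G), each $A_i$ is a side, and all its boundary wires are incident with $g$.

\begin{lem}\label{lem:sound}
Let $\fB$ be an induced substructure of $\fA$.
The facts over $\fB$ that are true in $\fA$ form a closed set.
\end{lem}
\begin{proof}
Consider a use of either rule with true premises.
For each $i$, choose a side $A_i'$ and a realization of it that witness $[A_i,h]$.
Replace the $A_i$ by the $A_i'$ one at a time.
Each step replaces a connected set by a connected set with the same attachments.
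So the other $A_j$ remain sides, and they keep their ports by (P1).
By Lemma~\ref{lem:exchange}, we have a run after each step.

At the end, $A$ has become a side $A'$ with the same complement.
It has the same top, because $A_i$ and $A_i'$ have the same top.
By (P2), it has the same ports.
The chosen realizations agree with $h$ on all boundary wires, so together with $h$ they realize $A'$.
Hence $[A,h]$ is true.
\end{proof}

Although Definition~\ref{def:closed} refers to infinitely many runs, closedness can be checked in small space.

\begin{lem}\label{lem:check}
Closedness over a structure with $\kappa$ elements is decidable in additional space $O(bN\log(bN\kappa))$.
\end{lem}
\begin{proof}
A use of a rule partitions a run into the complement of $A$, the sets $A_i$, and, for (G), the set $\{g\}$.
Some nonempty set $Z$ of at most $2b$ gates meets all wires between distinct parts.
For (G) take $Z=\{g\}$, and for (M) take one end of each wire in $\partial A_1\cup\partial A_2$.
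A connected set avoiding $Z$ lies within one part.

Suppose that two own gates of an automaton instance have the same state, and that the stretch between them avoids $Z$. Here the stretch includes both gates and the children between them.
Contracting it to one gate gives a run with the same premises and conclusion.
Do this as long as possible.
Then collapse every maximal instance avoiding $Z$ to one gate, labeled by its node.

The result has $O(bN)$ gates and wires.
Indeed, instances of one node are disjoint, so at most $|Z|$ of them meet $Z$.
This settles atoms and pattern nodes.
For an automaton node, at most $|Z|$ own gates and children meet $Z$, in all its instances together.
They cut the uncollapsed paths into at most $2|Z|$ stretches, and no stretch repeats a state.

Conversely, take a run with some instances collapsed, and a partition as in a rule, where $g$ is not a collapsed gate.
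It expands to a use of that rule, since every node has a run.
Connectivity and tops are unaffected by collapsing, and so are ports, by (P2).
Hence it suffices to enumerate the collapsed runs of size $O(bN)$, their partitions, and the maps $h$.
\end{proof}

\subsection{The decomposition theorem}
A \emph{bag} is a finite structure with a closed set of facts.
A \emph{tree of bags} is a finite tree labeled by bags, subject to three conditions.
All bags give the nominals the same values.
The bags containing any given element form a subtree.
Adjacent bags have the same relations, tests, and facts on their common elements.
Its \emph{union} is the union of its structures.

The proof below splits a side into two smaller sides, in the spirit of the bond carvings of Seymour and Thomas \cite{ST94}.

\begin{thm}[Decomposition theorem]\label{thm:decomp}
Let $h$ realize a run in the union of a tree of bags.
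For every side $A$, every bag that contains $h(\partial A)$ contains the fact $[A,h]$.
In particular, some bag contains a final fact.
\end{thm}
\begin{proof}
For each gate $g$, choose a bag $\theta(g)$ in which $h$ realizes $g$.
The value of a wire between $g$ and $g'$ lies in every bag on the tree path from $\theta(g)$ to $\theta(g')$.

We use induction on $|A|$. Let the bag $i$ contain $h(\partial A)$.
The bags containing $h(\partial A)$ form a subtree, so it suffices to find the fact in one of them.
Let $K$ be the set of gates of $A$ incident with $\partial A$.
\begin{itemize}
\item Case $K=\{g\}$.
The bag $\theta(g)$ contains the boundary values of $A$ and of all components of $A\setminus\{g\}$.
Apply the induction hypothesis and (G) there.
\item Case $|K|\ge2$.
Root the tree at $i$, and let $j$ be the lowest common ancestor of the bags $\theta(g)$ for $g\in K$.
Since $j$ lies between $i$ and each of them, it contains $h(\partial A)$.
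Also, $j$ lies between $\theta(g_1)$ and $\theta(g_2)$ for some distinct $g_1,g_2\in K$.

A path from $g_1$ to $g_2$ inside $A$ induces a walk in the tree, which passes through $j$.
So the path has a wire whose value is in $j$.
By (B1), we can partition $A$ into connected sets $A_1\ni g_1$ and $A_2\ni g_2$ so that all wires between them have values in $j$.
The complement of $A_1$ is connected, because $g_2$ joins $A_2$ to the complement of $A$.
The same holds for $A_2$.
Thus both are sides with boundary values in $j$.
Apply the induction hypothesis and (M) there.
\end{itemize}
For the last claim, take for $A$ the set of all gates other than $r$.
\end{proof}

\subsection{The algorithm}
Let $t$ and $s$ now be arbitrary terms, and let $n=\|t\|+\|s\|$.
Let $d-1$ be the nesting depth in $t$ of patterns other than $1,{}\conv,{;}$.
Let $\kappa=\ell+k+2$, where $\ell$ is the number of nominals and $k\ge3$ bounds the number of vertices of the patterns in $t$.
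For PCoR* terms with tests, we have $\kappa=5$ and $d\le\iw(t)$.

\begin{thm}\label{thm:upper}
There is a constant $c$ with the following property.
Given terms $t,s$ and an integer $b\ge\max(2,\bond(s))$, one can decide $t\le s$ in nondeterministic space
\[
 O\Bigl(d\cdot\bigl((c\kappa(1+\|s\|/b))^b+\kappa^2n\log n\bigr)\Bigr).
\]
\end{thm}
\begin{proof}
By closure under complement, it suffices to recognize $t\not\le s$.

First remove $0$ from $s$ by the rules $u+0=0+u=u$, $0^*=1$, and $P(\dots,0,\dots)=0$, which preserve the graph language.
If $s$ becomes $0$, replace it by a fresh variable.
Then replace each $\top$ in $s$ by $c_\top c_\top$, where $c_\top$ is fresh.
By (B2), the bound $b$ still holds.
Construct $\Net$ for this term, and a network of height $O(d)$ for $t$.

Call a bag \emph{admissible} if it has at most $\kappa$ elements, interprets $c_\top$ as the full relation, and contains no final fact.
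A \emph{successor} of $(\fB,x,y)$ is an admissible bag that shares with $\fB$ exactly $x$, $y$, and the values of the nominals, and agrees with $\fB$ on these elements.
Its other elements are regarded as fresh.
For a node $u$ of the network of $t$, the procedure $\mathsf{Check}(u,\fB,x,y)$ works as follows.
\begin{itemize}
\item If $u$ is an atom, verify $(x,y)\in\sem u_\fB$.
\item If $u$ is a pattern node, guess a successor $\fB'$ and a map $f$ from the pattern to $\fB'$ sending the terminals to $x,y$.
For each edge $(g,g')$ with child $v$, call $\mathsf{Check}(v,\fB',f(g),f(g'))$.
\item If $u$ is an automaton node, start in the initial state and repeat the following.
If the state is final and $x=y$, the procedure may return.
Otherwise guess a transition from the current state, with child $v$, a successor $\fB'$, and an element $z$ of $\fB'$.
Call $\mathsf{Check}(v,\fB',x,z)$, and continue from the new state with $(\fB',z,y)$.
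\end{itemize}
The algorithm guesses an admissible bag and calls $\mathsf{Check}$ on the root, with the values $x_0,y_0$ of $\nu,\nu'$.

Suppose that it succeeds.
The guessed bags form a tree of bags, and $(x_0,y_0)$ satisfies $t$ in their union.
There $c_\top c_\top$ is the full relation, since every bag contains $x_0$.
No bag contains a final fact, so $s^\circ$ is empty in the union by Theorem~\ref{thm:decomp}.
Hence $(x_0,y_0)$ does not satisfy $s$.

Conversely, let $(x_0,y_0)\in\sem t_\fA\setminus\sem s_\fA$.
Interpret $c_\top$ as the full relation, and give $\nu,\nu'$ the values $x_0,y_0$.
Then no final fact is true in $\fA$.
Consider an induced substructure with at most $\kappa$ elements that contains the values of the nominals.
By Lemma~\ref{lem:sound}, it forms an admissible bag together with the facts true in $\fA$.
The algorithm succeeds by following a witness for $(x_0,y_0)\in\sem t_\fA$ and guessing copies of these bags.

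The recursion has depth $O(d)$, and each call stores $O(1)$ bags.
A bag takes the space of Lemma~\ref{lem:count} for its facts, and $O(\kappa^2n)$ bits for its structure.
The networks and the other local data take $O(n\log n)$ bits.
Since $b\ge2$, we have $(1+N/b)^b\ge N^2/4$.
So the space of Lemma~\ref{lem:check} is also within the stated bound, for a suitable $c$.
\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

\subsection{Encoding computations}
\begin{lem}\label{lem:red}
Fix a nondeterministic one-tape Turing machine $M$.
Let an input of length $n$ be given, together with unary numbers $m,b\ge2$ such that $m^b\ge n+2$.
In logarithmic space, one can compute terms $t$ and $s=\top(e+E)\top$ such that $t\not\le s$ iff $M$ accepts within $m^b$ cells.
This can be done in each of the following three ways.
\begin{enumerate}
\item The term $t$ is a Kleene algebra term depending only on $M$, and $s$ is a PCoR* term with $\|s\|=O(n+bm)$ and $\bond(s)\le b$.
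\item The term $t$ is as in (1), and $E=E_0\cap\dots\cap E_{b-1}$. The terms $e$ and $E_i$ are intersection-free PCoR* terms, and $\|s\|=O(n+bm+b^2)$.
\item The terms $t,s$ are PCoR* terms with nominals, of total size $O(n+b+m^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
We describe one step of $M$ by a row of \emph{tiles}.
A tile records the transition and the contents of one cell before and after the step, including the state if the head is there.
The correct rows form a regular language, and so do the accepting ones.
Two rows can follow each other iff their tiles are related in every column by a fixed relation $V$.
The first row is correct iff, for each $i$, its $i$-th tile agrees with the initial configuration.
Let $F_i$ be the sum of the tiles that do not agree at position $i$. We may assume $n\ge1$, so that $F_i=F_{n+1}$ for $i>n$.
Let $C$ be the sum of all tiles.

\smallskip\noindent\emph{The left-hand side.}
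A \emph{cell} is a tile followed by its \emph{address}, a nonempty sequence of digits from $\{0,\dots,m-1\}$ with the most significant digit first.
A digit has one of three \emph{kinds}: $0$, $m-1$, or other.
Consider the words $\$\,\mathit{row}\,\#\cdots\#\,\mathit{row}\,\#$, where each row is a nonempty sequence of cells, that satisfy the following conditions.
\begin{itemize}
\item The tiles of each row describe a step, and the last step is accepting.
\item All digits of the first cell of each row are $0$.
\item A cell is the last of its row iff all its digits are $m-1$.
\end{itemize}
These conditions mention only tiles, separators, and kinds. So they are given by a fixed regular expression.

For (1) and (2), we write the digit $j$ as $\lo\,\lx^j\ly^{m-1-j}\lc$.
We obtain $t$ by substituting $\lo\ly^+\lc$, $\lo\lx^+\lc$, and $\lo\lx^+\ly^+\lc$ for the three kinds.
Let $D$ be the sum of these three terms, let $D_{\max}$ be the second, and let $D_{<}$ be the sum of the other two.
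The graphs of $t$ are paths.
We have $t\not\le s$ iff $e+E$ is empty on one of these paths, viewed as a structure.
So $e+E$ has to detect all remaining errors.

\smallskip\noindent\emph{Comparing digits.}
Let $\mathsf{eq}$, $\mathsf{ne}$, and $\mathsf{ns}$ be the relations $j'=j$, $j'\ne j$, and $j'\not\equiv j+1\pmod m$.
For each such $\rho$ and each term $W$, we need a term $\rho[W]$.
It should relate the starts of two digits iff their values $(j,j')$ are in $\rho$ and their ends are related by $W$.
Put $z=\ly^*\lc$ and
\[
 \rho[W]=\lo\Bigl(\sum_{i<m}\lx^iH(\lx\conv)^i\Bigr)\lo\conv,
 \qquad H=\sum_{(f,g)}f\,Wg\conv,
\]
where $(f,g)$ ranges over the following pairs:
\[
 \mathsf{eq}\colon(z,z);\qquad
 \mathsf{ne}\colon(\lx^+z,z),\ (z,\lx^+z);\qquad
 \mathsf{ns}\colon(\lx^*\ly z,z),\ (z,\lx\lx^+z),\ (\lx^*\lc,\lx^+z).
\]
The three pairs for $\mathsf{ns}$ express $j'\le j<m-1$, then $j'\ge j+2$, and then $j=m-1$ with $j'\neq0$.
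So $\rho[W]$ works as required when all digits have the right length.
We write sums of this shape in nested form, as $H+\lx(H+\lx(\cdots)\lx\conv)\lx\conv$.
Then $\rho[W]$ has size $O(m)$ for fixed $W$.

\smallskip\noindent\emph{The right-hand side.}
Let $e$ be the sum of the following four terms.
\begin{itemize}
\item A digit has the wrong length: $\lo(\lx+\ly+1)^{m-2}\lc+(\lx+\ly)^m$.
\item An address does not have $b$ digits: $C\bigl((D+1)^{b-1}(C+\#)+D^{b+1}\bigr)$.
\item The first row is wrong: $\$\,I_1$, where $I_i=F_i+CD^*I_{i+1}$ for $i\le n$, and $I_{n+1}=(CD^*)^*F_{n+1}$.
\item An address is not the successor of the previous one in its row:
\[
 C\Bigl(\sum_{i<b}D^i\bigl(\mathsf{ne}[D^*D_<D^*CD^+]+\mathsf{ns}[D_{\max}^*CD^+]\bigr)(D\conv)^i\Bigr)C\conv.
\]
\end{itemize}
The last term compares equally placed digits of adjacent cells.
A digit must be incremented exactly when all later digits are maximal, and must be kept otherwise.
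In nested form, $e$ has size $O(n+bm)$.
If $e$ is empty, then every row has the addresses $0,\dots,m^b-1$ in order, and the first row is correct.

It remains to detect violations of $V$. Put
\[
 Q=\mathsf{eq}[(C+D)^*\#(C+D)^*],\qquad
 E_0=\sum_{(\alpha,\beta)\notin V}\alpha\conv\alpha\,Q\,\beta\conv\beta,\qquad
 E_i=D^iQ(D\conv)^i\quad(1\le i<b).
\]
When $e$ is empty, $E=\bigcap_iE_i$ relates the starts of two addresses iff they are equal, lie in consecutive rows, and follow tiles that violate $V$.
Hence $e+E$ is empty exactly on the encodings of accepting computations. This proves (2).

On these paths $D$ is a partial function, so $D(U\cap U')D\conv=DUD\conv\cap DU'D\conv$.
We may therefore use
\[
 E=E_0\cap D\bigl(Q\cap D(Q\cap\cdots)D\conv\bigr)D\conv
\]
with $b-1$ nested copies of $Q$. This term has size $O(bm)$.
It has $b-1$ intersections, none of them under a star.
So each graph of $s$ has at most $b-1$ independent cycles, and its bonds have at most $b$ edges. This proves (1).

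\smallskip\noindent\emph{Digits as nominals.}
For (3), take nominals $\nu_0,\dots,\nu_{m-1}$ and new variables $\pi$ and $h_\rho$.
Write the digit $j$ as $(\pi\nu_j\pi\conv)\cap1$, followed by one letter for its kind.
Substitute for each kind the sum of its digits, and let $D,D_{\max},D_<$ be the corresponding sums of letters.
Prefix $t$ with the factors $(\top\nu_jh_\rho\nu_{j'}\top)\cap1$, for all three $\rho$ and all $(j,j')\in\rho$.
Then $\|t\|=O(m^2)$.

It now suffices to evaluate $s$ on the graphs of $t$ with equally named vertices identified, since every homomorphism from a graph of $t$ factors through this quotient.
On them, $\rho[W]=DWD\conv\cap\pi h_\rho\pi\conv$ works as required and has constant size.
We omit the term for the length of digits, and otherwise proceed as in (1).
\end{proof}

We use the space hierarchy theorem in the following form \cite{Imm88,Gef03}.
For each space-constructible $S(n)\ge\log n$, some language is in nondeterministic space $O(S)$ but not in nondeterministic space $o(S)$.

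\begin{thm}\label{thm:lower}
Let $b(n)$ be computable in space $O(\log n)$, with $2\le b(n)\le n/2$ for large $n$.
There are a Kleene algebra term $t$ and a constant $c$ such that $t\le s$, for PCoR* terms $s$ with $\|s\|\le cn$ and $\bond(s)\le b(n)$, cannot be decided in nondeterministic space $o\bigl((n/b(n))^{b(n)}\bigr)$.
\end{thm}
\begin{proof}
Put $b=b(n)$, $m=\lceil n/b\rceil$, and $S(n)=m^b$.
Then $bm\le2n$, and $S(n)\ge n+2$ for large $n$.
Take a language $L$ from the hierarchy theorem.
By closure under complement and tape compression, some one-tape machine accepts the complement of $L$ within $S(n)$ cells.
Lemma~\ref{lem:red}(1) reduces $L$ to the stated problem in logarithmic space.
\end{proof}

\subsection{Consequences}
\begin{cor}\label{cor:all}
The equational theory of PCoR*, with or without tests, has space complexity $2^{\Theta(n)}$.
With nominals it has space complexity $2^{\Theta(n\log n)}$, and this remains true with arbitrary patterns.
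\end{cor}
\begin{proof}
By Savitch's theorem, it does not matter here whether space is deterministic.
For the upper bounds, use Theorem~\ref{thm:upper} with $b=\Theta(\|s\|)$, and with $\kappa=5$ or $\kappa=O(n)$.
For the first lower bound, take $b(n)=\lfloor n/2\rfloor$ in Theorem~\ref{thm:lower}.
For the second, repeat its proof with Lemma~\ref{lem:red}(3), $b=n$, and $m=\lceil\sqrt n\rceil$.
\end{proof}

\begin{cor}\label{cor:pspace}
Fix $b\ge1$. Deciding $t\le s$ for arbitrary terms with $\bond(s)\le b$ is PSPACE-complete.
\end{cor}
\begin{proof}
We have $d,\kappa=O(n)$ in Theorem~\ref{thm:upper}. Hardness holds already for Kleene algebra terms \cite{MS72}.
\end{proof}

\begin{cor}\label{cor:exact}
\leavevmode
\begin{enumerate}
\item Fix $w\ge2$. The equational theory of PCoR* terms of intersection width at most $w$, with or without tests, has nondeterministic space complexity $\Theta(n^{2w-2})$.
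\item Fix a pattern $P$ whose largest bond has size $b\ge2$.
Deciding $t\le\top(e+P(u_1,\dots,u_k))\top$, for intersection-free PCoR* terms $t,e,u_i$, has nondeterministic space complexity $\Theta(n^b)$.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $d$ and $\kappa$ are bounded.
The upper bounds follow from Theorem~\ref{thm:upper}, by Proposition~\ref{prop:iw} and by (B2), respectively.

For the lower bounds, repeat the proof of Theorem~\ref{thm:lower} with Lemma~\ref{lem:red}(2), and replace $E$ by a term that is empty iff $E$ is.
For (1), take $b=2w-2$ and the term
\[
 \bigl((E_0\cap\dots\cap E_{w-2})\,(E_{w-1}\cap\dots\cap E_{2w-3})\conv\bigr)\cap1,
\]
which has intersection width $w$.
For (2), put $E_i$ or $E_i\conv$ on the edges of a largest bond, according to their directions, and put $1$ on all other edges.
\end{proof}

\begin{cor}\label{cor:dich}
Let $\mathcal P$ be a finite set of patterns. Consider the terms whose patterns are among $1,{}\conv,{;}$ and $\mathcal P$.
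If the terminals of some $P\in\mathcal P$ are separated by a bond with at least two edges, then their equational theory is EXPSPACE-complete.
Otherwise it is PSPACE-complete.
\end{cor}
\begin{proof}
In the first case, put $u$ and $v$, or their converses, on two edges of the bond.
Put $\top$ on its other edges and $1$ on the remaining edges.
This defines $u\cap v$ with one copy of each argument.
Hardness follows from Lemma~\ref{lem:red}(1) with $m=2$, and membership from Corollary~\ref{cor:all}.

In the second case, the absence of such bonds is preserved by all steps in Lemma~\ref{lem:nf}.
By (N1), the terminals of every pattern in $\Net$ then coincide, so every split has one wire.
Thus $|\partial A|\le k+2$ for all sides $A$, where $k$ bounds the number of edges in the allowed patterns.
Apply Theorem~\ref{thm:bond} and Corollary~\ref{cor:pspace}.
\end{proof}

\section{Proof of Theorem \ref{thm:bond}: Sides and Bonds}\label{sec:bond}

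The graphs of $s^\circ$ are those of $s$ with a pendant edge added. So we may work with the graphs of runs of $\Net$.

A bond in the graph of a run gives a side with the same number of boundary wires.
Indeed, each vertex of the graph comes from a connected set of gates, and we put the gate of each edge in the part to which its $\wout$-wire leads.
This proves one direction.
For the other, we first treat splits.

\begin{lem}\label{lem:real}
Let $v$ have a split with $j$ wires. Suppose that $j\ge2$, or that some graph of $v$ has distinct terminals.
Then some graph of $v$ has a bond of at least $j$ edges that separates its terminals.
\end{lem}
\begin{proof}
By induction on $v$. For $j=1$, use (B1).
For $j\ge2$, the split cuts the local graph into two connected parts, as in Lemma~\ref{lem:split}.
The induction hypothesis applies to each split child.
For an automaton node, this is because the only split child has $j$ wires.
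For a pattern node, the child lies on a non-loop edge, so it has a graph with distinct terminals by (N2).
Put the resulting graphs on the cut edges, and any graphs on the other edges.
The union of their bonds is the required bond.
\end{proof}

Call a proper instance \emph{bypassed} if its neighbors are joined by a possibly empty path outside it. The root is not bypassed.
This property depends only on the node, by induction from the root.
A child of an automaton node is bypassed iff its parent is.
A child on an edge $e$ of a pattern $P$ is bypassed iff the ends of $e$ are connected in $P-e$, after joining the terminals if the parent is bypassed.

\begin{lem}\label{lem:bypass}
Let a bypassed pattern node have a split with $j\ge2$ wires.
Then the graph of some run has a bond with at least $j+1$ edges.
\end{lem}
\begin{proof}
The terminals of the pattern are distinct, since $j\ge2$.
Take an instance as in (N2), and remove it from its run.
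The graph of the rest is connected, since the instance is bypassed.
Its two attachment vertices are distinct, so a nonempty bond separates them.
Insert the graph of Lemma~\ref{lem:real} between these vertices.
The union of the two bonds is a bond.
\end{proof}

Now let $A$ be a side with $|\partial A|=j\ge3$.
We must find a bond with at least $j$ edges in the graph of some run.
Let $I$ be the smallest instance containing $A$.
It is not an atom.
The set $A$ does not contain both terminals of $I$, since otherwise $A=I$ and $j=2$.
We distinguish three cases.
\begin{itemize}
\item Case $I$ is a pattern instance with no terminal in $A$, or an automaton instance with at least two left and two right wires.
Then $\partial A$ consists of the wires of split children, and Lemma~\ref{lem:real} applies to each of them, using (N2) in the pattern case.
Without these children, $A$ and its complement are still connected, and no wire joins them.
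Insert the graphs of Lemma~\ref{lem:real} in place of the children.
The union of their bonds is a bond with at least $j$ edges.
\item Case $I$ is a pattern instance with exactly one terminal in $A$.
One wire of $\partial A$ joins this terminal to a neighbor of $I$.
The other $j-1$ wires are those of a split of $I$.
The complement of $A$ connects the neighbors of $I$, and it cannot do so through $I$.
So $I$ is bypassed, and Lemma~\ref{lem:bypass} applies.
\item Case $I$ is an automaton instance with a single left wire or a single right wire.
The other $j-1\ge2$ wires are those of a split of a child, which must be a pattern instance.
As in the previous case, $I$ is bypassed. Hence so is this child, and Lemma~\ref{lem:bypass} applies.
\end{itemize}
This proves Theorem~\ref{thm:bond}. \qed

\section{Conclusion}\label{sec:concl}

Runs can be decomposed along their bonds (Theorem~\ref{thm:decomp}).
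As a result, the bond number of the right-hand side is the exact exponent of its size in the space needed to decide an inequation (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\subsection*{Related and future work}

\subsubsection*{The depth of the left-hand side}
For fixed $b$ and unbounded $d$, our upper and lower bounds differ by the factor $d$.
For instance, they place Kleene algebra with graph loop \cite{Nak26} between nondeterministic space $n^2$ and $n^3$.
We do not know whether this factor is needed, and proving that it is would separate NL from P.
Indeed, if the recursive calls of $\mathsf{Check}$ are made by universal branching, then the problem for PCoR* is in alternating space $O(n^b)$, and hence in time $2^{O(n^b)}$ \cite{CKS81}.
If $\mathrm{NL}=\mathrm{P}$, padding puts it in nondeterministic space $O(n^b)$.

\subsubsection*{Nominals}
Corollary~\ref{cor:all} shows that the factor $\kappa^b$ cannot be replaced by $2^{O(b)}$.
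For fixed $b$ and unboundedly many nominals, we have not determined the exact exponent.

\subsubsection*{Logics with negation}
Satisfiability is 2EXPTIME-complete for PDL with intersection and converse \cite{GLL09}, for its extension by conjunctive programs \cite{FF26}, and for guarded negation transitive closure logic \cite{FFN26}.
Bounding suitable widths gives EXPTIME \cite{GLL09,FF26}.
It is natural to ask whether bonds also give the optimal exponents for these logics.

\end{document}
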